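\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newtheorem{open}[thm]{Question}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\ex}{ex}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\renewcommand{\qedsymbol}{$\blacksquare$}

\begin{document}

\title[Stability conditions for Eulerian digraphs]{Stability conditions for Eulerian digraphs and a chip-firing criterion for planarity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An, Baker, Kuperberg and Shokrieh proved that the break divisors of a graph represent a coset of its sandpile group. K\'alm\'an, Lee and T\'othm\'er\'esz proved the same for the hypertrees of a balanced plane digraph, used this to define the planar Bernardi action canonically, and asked for a common generalization of the two theorems.

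Both systems of representatives are narrow: the number of chips on any set of vertices varies by less than the number of arcs leaving the set. We classify all narrow systems of representatives of all Eulerian digraphs. They correspond to the solutions of a list of linear conditions, each of which involves a contraction of the digraph to two or three vertices. This answers the question, and it extends to digraphs the stability conditions that describe compactified Jacobians of nodal curves.

We then prove a converse to the canonical definition of the Bernardi action. The bases of a connected matroid form a narrow system of representatives for some Eulerian digraph on the ground set if and only if the matroid is the cycle matroid of a planar graph.
\end{abstract}

\maketitle

\section{Introduction}

To let the sandpile group of a graph act on a family of combinatorial objects, one usually identifies the objects with representatives of linear equivalence classes of chip configurations. Recurrent and superstable configurations are such representatives, but they depend on a sink. The break divisors of An, Baker, Kuperberg and Shokrieh \cite{ABKS} require no choice, and Baker and Wang \cite{BW} built the Bernardi action on them. They belong to a larger family of systems of representatives that comes from compactified Jacobians of nodal curves. This family goes back to Oda and Seshadri \cite{OS}, and its general members were described by Pagani and Tommasi \cite{PT} and by Viviani \cite{Viv}.

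That theory concerns undirected graphs. K\'alm\'an, Lee and T\'othm\'er\'esz \cite{KLT} found a system of a similar kind for certain digraphs: the hypertrees of a balanced plane digraph represent a coset of its sandpile group. In particular, the spanning trees of a plane graph, viewed as chip configurations on the edges, represent a coset of the sandpile group of the medial digraph. This gives a definition of the planar Bernardi action that mentions no base point, which explains the base point independence found in \cite{CCG,BW}. Their proof that every class is represented relies on a count special to the plane. They ask \cite[Section 2.5]{KLT} whether their theorem and that of \cite{ABKS} have a common generalization.

The two systems share a simple property. Call a set $B$ of chip configurations of equal degree \emph{narrow} if
\[
x(S)-y(S)<c(S)\qquad\text{for all }x,y\in B\text{ and }\emptyset\ne S\subsetneq V,
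\]
where $c(S)$ is the number of arcs leaving $S$. Break divisors, hypertrees and spanning trees are bases of polymatroids. For such sets, being a narrow system of representatives means just that the set remains a system of representatives under every contraction of arcs (Corollary \ref{cor:hereditary}). Our results are the following.

\begin{enumerate}
\item We classify the narrow systems of representatives of every Eulerian digraph. They are the sets cut out by the inequalities $x(S)\le f(S)$, where $f$ is a \emph{stability condition}. This is a function constrained only on partitions of the digraph into two or three connected parts. (See Definition \ref{def:stability} and Theorem \ref{thm:main}.)
\item We deduce the theorems of \cite{ABKS} and \cite{KLT} from this classification, without counting trees. We also obtain systems that neither theorem covers. (See Corollary \ref{cor:common} and Remark \ref{rem:examples}.)
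\item We show that the balance hypothesis of \cite{KLT} is necessary. An Eulerian digraph whose underlying graph is planar and $3$-connected has a narrow system of representatives if and only if it has a balanced plane embedding. (See Proposition \ref{prop:balanced}.)
\item We show that the mechanism behind the canonical Bernardi action characterizes planarity, among all matroids. The bases of a connected matroid are a narrow system of representatives for some Eulerian digraph on the ground set if and only if the matroid comes from a planar graph. (See Theorem \ref{thm:planarity}.)
\end{enumerate}

For undirected graphs our stability conditions are, up to normalization, the V-stability conditions of Viviani, and in that case it is known that they yield systems of representatives \cite{Viv,PT}. Every graph has a stability condition, but some Eulerian digraphs have none. We do not give a structural description of the nonplanar digraphs that have one; see Question \ref{q:structure}.

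\subsection{Our method}
The usual tools for undirected graphs are the quadratic form of the Laplacian and the deletion of edges. The Laplacian of a digraph is not symmetric, and deleting an arc destroys the Eulerian property. We use contraction instead.

Fix an arc from $v$ to $w$. The configurations equivalent to a given one fall into layers, according to how many more times $v$ has fired than $w$. Each layer is a chip-firing problem on the contracted digraph, so by induction it contains one candidate for the representative. We show that consecutive candidates differ by the firing of a single set, and that this set has the largest excess of chips among the sets that compete with it. It follows that one of the candidates satisfies all the inequalities. For the converse, we prove that narrow systems of representatives descend to contractions, where the conditions on $f$ can be read off.

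For the planarity criterion we combine the classification with submodularity and the two paths theorem. This shows that the two ways of splitting off a vertex of the digraph correspond to deletion and contraction in the matroid. Tutte's excluded minors are then ruled out by Euler's formula.

\subsection{Outline of the paper}
Section \ref{s:prelim} contains the background and the statements of the two main theorems. The two directions of the classification are proved in Sections \ref{s:existence} and \ref{s:converse}. Section \ref{s:hypertrees} treats break divisors, hypertrees and planar digraphs. The planarity criterion is proved in Section \ref{s:matroids}.

\section{Preliminaries}\label{s:prelim}

\subsection{Basic definitions}
Throughout, $D$ is a connected Eulerian digraph on a vertex set $V$. Parallel arcs and loops are allowed. For disjoint $S,T\subseteq V$, let $d(S,T)$ be the number of arcs from $S$ to $T$, and put
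\[
c(S)=d(S,V\setminus S)=d(V\setminus S,S).
\]
The words \emph{connected}, \emph{component}, \emph{adjacent} and \emph{path} always refer to the underlying undirected graph. We write $\one_S$ for the characteristic vector of $S$, and $x(S)=\sum_{v\in S}x(v)$ for $x\in\Z^V$.

A \emph{bond} is a set $S$ such that both $S$ and $V\setminus S$ are nonempty and connected. A \emph{triad} is an ordered partition $(S,T,U)$ of $V$ into three connected, pairwise adjacent sets. Each part of a triad is a bond, and so is the union of any two parts.

\begin{lemma}\label{lem:bonds}
For $\emptyset\ne S\subsetneq V$ there are bonds $U_1,\dots,U_k$ such that $\one_S+\sum_i\one_{U_i}$ is a constant vector and $c(S)=\sum_i c(U_i)$. If $S$ is not a bond, then $k\ge2$.
\end{lemma}

\begin{proof}
For each component $S'$ of $S$, take all components of $V\setminus S'$. These are bonds, their characteristic vectors add up to $\one_V-\one_{S'}$, and their cuts partition the cut of $S'$.
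\end{proof}

\subsection{Sandpile groups and contraction}
A \emph{chip configuration} is a vector $x\in\Z^V$. Its degree is $x(V)$, and $\Div^n(D)$ is the set of configurations of degree $n$. The Laplacian $L$ acts on $u\in\Z^V$ by
\[
(Lu)(v)=\sum_{\text{arcs }a\to v}\bigl(u(a)-u(v)\bigr).
\]
\emph{Firing} a set $R$ means adding $L\one_R$. A set $X\subseteq R$ then loses $d(V\setminus R,X)$ chips, and a set $X$ disjoint from $R$ gains $d(R,X)$ chips.

Two configurations are \emph{equivalent} if their difference is $Lu$ for some $u\in\Z^V$. The classes of degree $n$ form a coset $\Pic^n(D)$ of the \emph{sandpile group} $\Pic^0(D)$. A \emph{system of representatives} of degree $n$ is a subset of $\Div^n(D)$ that meets each of these classes exactly once.

\begin{fact}[{see \cite{HLMPPW}}]\label{fact:count}
The order $\tau(D)$ of $\Pic^0(D)$ is the number of arborescences with any fixed root. If all outdegrees are two, then $\tau(D)$ is also the number of Eulerian tours of $D$, counted up to cyclic shift.
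\end{fact}

The following maximum principle will be used repeatedly.

\begin{lemma}\label{lem:max}
Let $u\in\Z^V$ be nonconstant.
\begin{enumerate}
\item If $K$ is a union of components of the set where $u$ is maximal, then $(Lu)(K)\le -c(K)$.
\item If $K$ is a union of components of the set where $u$ is minimal, then $(Lu)(K)\ge c(K)$. In case of equality, $u(a)=\min u+1$ for the tail $a$ of every arc entering $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only the arcs entering $K$ contribute to $(Lu)(K)$. Each contributes at most $-1$ in the first case and at least $1$ in the second.
\end{proof}

If $v\to w$ is an arc with $v\ne w$, let $D/vw$ be the Eulerian digraph obtained by identifying $v$ and $w$. A \emph{contraction} of $D$ is the result of a possibly empty sequence of such steps. The \emph{image} of a configuration is obtained by pooling the chips of identified vertices.

The vertex sets of $D/vw$ correspond to the sets of $D$ that do not separate $v$ from $w$. This correspondence preserves $d$, $c$, bonds and triads. If $u(v)=u(w)$, then the image of $Lu$ is the Laplacian of $D/vw$ applied to $u$.

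\subsection{Hypertrees}\label{ss:hypertrees}
Suppose that the arcs of $D$ are partitioned into directed closed walks, and let $\mathcal C$ be the set of these walks. Let $\Gamma(S)\subseteq\mathcal C$ consist of the walks that meet $S$. A \emph{hypertree} is a vector $x\in\Z^V$ such that some spanning tree of the incidence graph between $V$ and $\mathcal C$ has degree $x(v)+1$ at each $v\in V$ \cite{Kal,Pos}.

\begin{thm}[{\cite[Theorem 3.4]{Kal}}]\label{thm:kalman}
A vector $x\in\Z^V$ is a hypertree if and only if $x(V)=|\mathcal C|-1$ and $x(S)\le|\Gamma(S)|-1$ for every nonempty $S\subseteq V$.
\end{thm}

There are two basic cases.

In the \emph{graph case}, $D$ arises from a graph $G$ by replacing each edge with a directed closed walk of length two. Then $x$ is a hypertree if and only if $(\deg_G(v)-1-x(v))_{v\in V}$ is a break divisor \cite[Section 2.5]{KLT}.

In the \emph{plane case}, $D$ is a \emph{balanced} plane digraph, meaning that incoming and outgoing arcs alternate around each vertex. Every face boundary is then a directed closed walk, and $\mathcal C$ consists of those that have their face on the left. For example, let $D$ be the medial digraph of a plane graph $G$, oriented so that $\mathcal C$ consists of the walks around the vertices of $G$. The hypertrees are then the characteristic vectors of the spanning trees of $G$.

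The theorems of \cite{ABKS} and \cite{KLT} say that the hypertrees form a system of representatives in the graph case and in the plane case, respectively.

\subsection{Narrow systems and stability conditions}
Recall that $B\subseteq\Div^n(D)$ is \emph{narrow} if $x(S)-y(S)<c(S)$ for all $x,y\in B$ and $\emptyset\ne S\subsetneq V$. By Lemma \ref{lem:bonds}, it suffices to check this for bonds. By Lemma \ref{lem:max}, distinct elements of a narrow set are inequivalent; this is the argument used for hypertrees in \cite[Section 5]{KLT}. Hence a narrow set has at most $\tau(D)$ elements, with equality if and only if it is a system of representatives. In that case we call it a \emph{narrow system}.

\begin{defn}[Stability condition]\label{def:stability}
A \emph{stability condition} of degree $n$ on $D$ is an integer valued function $f$ on the bonds such that
\begin{enumerate}
\item[(S1)] $f(S)+f(V\setminus S)=n+c(S)-1$ for every bond $S$, and
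\item[(S2)] for every triad $(S,T,U)$, the number
\[
\delta(S,T)=f(S\cup T)-f(S)-f(T)+d(S,T)
\]
is $0$ or $1$.
\end{enumerate}
A configuration $x\in\Div^n(D)$ is \emph{stable} if $x(S)\le f(S)$ for every bond $S$. We denote the set of stable configurations by $B_f$.
\end{defn}

By (S1), the inequalities for $S$ and $V\setminus S$ together say that
\begin{equation}\label{eq:twosided}
f(S)-c(S)+1\le x(S)\le f(S).
\end{equation}
Thus $B_f$ is narrow. Condition (S2) applies to both $(S,T,U)$ and $(T,S,U)$, so a stability condition can exist only if
\begin{equation}\label{eq:flux}
|d(S,T)-d(T,S)|\le1\qquad\text{for every triad }(S,T,U).
\end{equation}

\begin{thm}\label{thm:main}
For every connected Eulerian digraph $D$ and every integer $n$, the map $f\mapsto B_f$ is a bijection from the stability conditions of degree $n$ to the narrow systems of degree $n$. Its inverse sends $B$ to the function $S\mapsto\max_{x\in B}x(S)$.
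\end{thm}

We prove this theorem in Sections \ref{s:existence} and \ref{s:converse}.

\subsection{Matroids}\label{ss:matroids}
We refer to \cite{Oxley} for matroid theory. Let $M$ be a matroid on $E$ with rank function $r$ and with $b(M)$ bases. We identify bases with their characteristic vectors. As $x$ runs through the bases, the maximum of $x(S)$ is $r(S)$. The maximum exceeds the minimum by
\[
\lambda(S)=r(S)+r(E\setminus S)-r(E).
\]
The matroid is \emph{connected} if $\lambda(S)\ge1$ for all $\emptyset\ne S\subsetneq E$.

\begin{defn}[Model]
A connected Eulerian digraph $D$ with vertex set $E$ is a \emph{model} of $M$ if the bases of $M$ form a narrow system for $D$. Equivalently, $\lambda(S)<c(S)$ for all $\emptyset\ne S\subsetneq E$, and $b(M)=\tau(D)$.
\end{defn}

The sandpile group of a model acts freely and transitively on the bases: one adds chips to a basis and takes the unique equivalent basis. For the medial digraph of a plane graph, this is the canonical form of the Bernardi action \cite[Section 4]{KLT}.

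\begin{thm}\label{thm:planarity}
A connected matroid has a model if and only if it is the cycle matroid of a planar graph.
\end{thm}

The proof is given in Section \ref{s:matroids}. It uses three classical results.

\begin{thm}[{Tutte \cite{Tutte}}]\label{thm:tutte}
A matroid is the cycle matroid of a planar graph if and only if it has no minor isomorphic to $U_{2,4}$, $F_7$, $M(K_5)$, $M(K_{3,3})$ or the dual of one of these.
\end{thm}

\begin{thm}[{Brylawski, Seymour; see \cite[Section 4.3]{Oxley}}]\label{thm:chain}
Let $N$ be a connected minor of a connected matroid $M$, and let $e$ be an element of $M$ outside $N$. Then at least one of $M\backslash e$ and $M/e$ is connected and has $N$ as a minor.
\end{thm}

\begin{thm}[{Two paths theorem \cite{Sey,Tho}}]\label{thm:twopaths}
Let $p_1,q_1,p_2,q_2$ be distinct vertices of a graph $H$. Suppose that $H$ has no two disjoint paths joining $p_1$ to $p_2$ and $q_1$ to $q_2$. Then there are disjoint, connected, pairwise nonadjacent vertex sets $Z_1,\dots,Z_k$, with $k\ge0$, that have the following properties.
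\begin{enumerate}
\item Each $Z_i$ avoids the four given vertices, and its set $N(Z_i)$ of outside neighbors has at most three elements.
\item Let $H'$ arise from $H$ by deleting each $Z_i$ and joining every two vertices of $N(Z_i)$. Then $H'$ can be drawn without crossings in a disk, meeting the boundary exactly in $p_1,q_1,p_2,q_2$, in this cyclic order.
\end{enumerate}
\end{thm}

\section{Every class contains a stable configuration}\label{s:existence}

\begin{thm}\label{thm:existence}
If $f$ is a stability condition of degree $n$, then every $x\in\Div^n(D)$ is equivalent to a stable configuration.
\end{thm}

We first compare configurations that are stable after one contraction. Fix an arc $v\to w$ with $v\ne w$, and let $\mathcal S$ be the set of bonds that contain $v$ but not $w$. A configuration of degree $n$ is \emph{almost stable} if it satisfies $x(S)\le f(S)$ for all bonds that do not separate $v$ from $w$. The restriction of $f$ to these bonds is a stability condition on $D/vw$, and a configuration is almost stable if and only if its image is stable.

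\begin{lemma}\label{lem:onebond}
Suppose that $y$ and $y+Lh$ are almost stable and $h(v)=h(w)+1$. Then $h$ differs by a constant from $\one_R$ for some $R\in\mathcal S$.
\end{lemma}

\begin{proof}
Let $K$ be a component of the set where $h$ is maximal. Then $w\notin K$. If also $v\notin K$, then narrowness in $D/vw$ gives $(Lh)(K)>-c(K)$, contrary to Lemma \ref{lem:max}. So the set where $h$ is maximal is connected and contains $v$. In the same way, the set where $h$ is minimal is connected and contains $w$. As $h(v)=h(w)+1$, these two sets partition $V$.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem:excess}
Let $R\in\mathcal S$, and suppose that $y$ and $y'=y+L\one_R$ are almost stable. Then the excess $\ex(S)=y(S)-f(S)$ satisfies $\ex(S)\le\ex(R)$ for all $S\in\mathcal S$.
\end{lemma}

\begin{proof}
If $A$ and $X$ are two parts of a triad, then (S2), applied in both orders, gives
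\begin{align}
\ex(A\cup X)-\ex(A)&\ge\ex(X)+d(A,X)-1,\label{eq:lower}\\
\ex(A\cup X)-\ex(A)&\le\ex(X)+\min\{d(A,X),d(X,A)\}.\label{eq:upper}
\end{align}
Let $X$ be a bond containing neither $v$ nor $w$. Both $y$ and $y'$ satisfy \eqref{eq:twosided} for $X$, so
\begin{equation}\label{eq:pieces}
\begin{aligned}
\ex(X)&\le0,\\
\ex(X)&\ge1-d(R\setminus X,X)&&\text{if }X\subseteq R,\\
\ex(X)&\le-d(R,X)&&\text{if }X\cap R=\emptyset.
\end{aligned}
\end{equation}
In the second line we used $y'(X)=y(X)-d(V\setminus R,X)$ and $c(X)=d(V\setminus R,X)+d(R\setminus X,X)$.

Let $C$ be the component of $R\cap S$ that contains $v$. The set $(V\setminus R)\cup(V\setminus S)$ is connected, because both terms are connected and contain $w$. Every component of $R\cap S$ is adjacent to it. Hence $V\setminus C$ is connected, and $C\in\mathcal S$. We show that $\ex(S)\le\ex(C)\le\ex(R)$.

\smallskip
\emph{From $C$ to $R$.}
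Let $X_1,\dots,X_k$ be the components of $R\setminus C$, and put $A_i=C\cup X_1\cup\dots\cup X_i$. Each $X_i$ is adjacent to $C$, since $R$ is connected. It is adjacent to $V\setminus R$, since $V\setminus C$ is connected. Together with the arc $v\to w$, this shows that $(A_{i-1},X_i,V\setminus A_i)$ is a triad. We have $d(A_{i-1},X_i)=d(R\setminus X_i,X_i)$, so \eqref{eq:lower} and \eqref{eq:pieces} give $\ex(A_i)\ge\ex(A_{i-1})$. Therefore $\ex(R)\ge\ex(C)$.

\smallskip
\emph{From $C$ to $S$.}
We may assume $S\ne C$. Call the components of $R\cap S$ other than $C$ \emph{inner pieces}, and the components of $S\setminus R$ \emph{outer pieces}. Two pieces of the same kind are never adjacent, and no inner piece is adjacent to $C$. Let $J$ be the graph obtained by contracting $C$, $V\setminus S$ and each piece to a single node.

We claim that $J$ is $2$-connected. The nodes $C$ and $V\setminus S$ are adjacent, and neither is a cut node, because both sets are bonds.

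Suppose that an inner piece is removed. The connected set $V\setminus R$ still joins all outer pieces to $V\setminus S$. Every remaining inner piece is adjacent to an outer piece, because $S$ is connected. So what remains is connected.

Suppose that an outer piece is removed. The connected set $R$ still joins all inner pieces to $C$. Every remaining outer piece is adjacent to $C$ or to an inner piece. So again what remains is connected, and the claim holds.

A $2$-connected graph has an $st$-ordering for any adjacent nodes $s,t$. This is an ordering that starts with $s$ and ends with $t$, in which every other node has both an earlier and a later neighbor \cite{LEC}. Take such an ordering $C,P_1,\dots,P_l,V\setminus S$ of $J$, and now put $A_i=C\cup P_1\cup\dots\cup P_i$. Each $(A_{i-1},P_i,V\setminus A_i)$ is a triad. By \eqref{eq:upper} and \eqref{eq:pieces},
\[
\ex(A_i)-\ex(A_{i-1})\le
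\begin{cases}
d(P_i,A_{i-1})&\text{if $P_i$ is inner,}\\
d(A_{i-1},P_i)-d(R,P_i)&\text{if $P_i$ is outer.}
\end{cases}
\]
Every arc counted with a plus sign goes from $R$ to an outer piece, and it is so counted for only one $i$. Every arc from $R$ to an outer piece is counted once with a minus sign. Summing over $i$ gives $\ex(S)\le\ex(C)$.
\end{proof}

This proof does not use the direction of the arc between $v$ and $w$. So Lemma \ref{lem:excess} also holds with their roles exchanged.

\begin{proof}[Proof of Theorem \ref{thm:existence}]
We use induction on $|V|$. For $|V|=1$ there is nothing to prove. Otherwise fix $v\to w$ as above. For each $k\in\Z$, apply the induction hypothesis in $D/vw$ to the image of $x+kL\one_v$. This gives an almost stable configuration
\[
x_k=x+Lu_k\qquad\text{with}\qquad u_k(v)-u_k(w)=k.
\]
By Lemma \ref{lem:onebond}, we have $x_{k+1}=x_k+L\one_{R_k}$ for some $R_k\in\mathcal S$.

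Call $k$ \emph{early} if $x_k(S)>f(S)$ for some $S\in\mathcal S$, and \emph{late} if $x_k(V\setminus S)>f(V\setminus S)$ for some $S\in\mathcal S$. We need an integer that is neither.

By Lemma \ref{lem:excess}, $k$ is early if and only if $x_k(R_k)>f(R_k)$. Firing $V\setminus R_k$ takes $x_{k+1}$ back to $x_k$. So the same lemma, with $v$ and $w$ exchanged, shows that $k+1$ is late if and only if $x_{k+1}(V\setminus R_k)>f(V\setminus R_k)$. By (S1),
\[
\bigl(x_k(R_k)-f(R_k)\bigr)+\bigl(x_{k+1}(V\setminus R_k)-f(V\setminus R_k)\bigr)=1.
\]
Consequently,
\begin{equation}\label{eq:earlylate}
k\text{ is early if and only if }k+1\text{ is not late.}
\end{equation}

Next, $x_{k+1}(w)-x_k(w)=d(R_k,\{w\})\ge1$, so $x_k(w)\to\pm\infty$ as $k\to\pm\infty$. The components of $V\setminus\{w\}$ are bonds. Let $K\in\mathcal S$ be the one containing $v$. On each of the others, the number of chips of $x_k$ stays bounded by \eqref{eq:twosided}. Hence $x_k(K)\to\mp\infty$ as $k\to\pm\infty$. All sufficiently small $k$ are therefore early, and all sufficiently large $k$ are late. By \eqref{eq:earlylate}, sufficiently large $k$ are not early.

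Choose $k$ such that $k-1$ is early and $k$ is not. By \eqref{eq:earlylate}, $k$ is not late either, so $x_k$ is stable.
\end{proof}

\section{Every narrow system comes from a stability condition}\label{s:converse}

Equivalent configurations can have inequivalent images in a contraction, so the following statement needs a proof.

\begin{prop}\label{prop:contraction}
The image of a narrow system in any contraction of $D$ is a narrow system.
\end{prop}

\begin{proof}
Let $B$ be a narrow system of degree $n$, and let $v\to w$ be an arc with $v\ne w$. The image of $B$ in $D/vw$ is clearly narrow. Let $x\in\Div^n(D)$. For every $t\in\Z$ choose $u_t\in\Z^V$ with
\[
b_t=x+t(\one_v-\one_w)+Lu_t\in B,
\]
and put $k_t=u_t(v)-u_t(w)$. It suffices to find $t$ with $k_t=0$, because then the images of $x$ and $b_t$ are equivalent in $D/vw$.

Let $h=u_{t+1}-u_t$, so that $Lh=b_{t+1}-b_t-\one_v+\one_w$. If $h$ is constant, then $k_{t+1}=k_t$ and $b_{t+1}=b_t+\one_v-\one_w$. Otherwise, let $K$ be the set where $h$ is minimal. By Lemma \ref{lem:max} and narrowness,
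\[
c(K)\le(Lh)(K)\le c(K)-1+(\one_w-\one_v)(K).
\]
So $w\in K$, $v\notin K$, and equality holds. The arc $v\to w$ enters $K$, whence $h(v)=h(w)+1$ and $k_{t+1}=k_t+1$.

Thus $k_t$ moves in steps of $0$ and $1$. Since $B$ is finite, the number of consecutive steps of size $0$ is bounded. Hence $k_t$ takes every integer value.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $B$ be a narrow system of degree $n$, and put $f(S)=\max_{x\in B}x(S)$ for each bond $S$. We show that $f$ is a stability condition.

For a bond $S$, contract $S$ and $V\setminus S$ to single vertices. The resulting digraph has $c(S)$ classes of each degree. By Proposition \ref{prop:contraction}, the values $x(S)$ for $x\in B$ are $c(S)$ consecutive integers. The largest is $f(S)$ and the smallest is $n-f(V\setminus S)$, which gives (S1).

For a triad $(S,T,U)$, contract each part to a single vertex. By Proposition \ref{prop:contraction}, we may assume that these are all the vertices of $D$. Suppose that $\delta(S,T)\ge2$. Define $x\in\Div^n(D)$ by
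\[
x(S)=f(S)+1,\qquad x(T)=f(T)+1-d(S,T).
\]
Then $x(S\cup T)\le f(S\cup T)$, so (S1) gives $x(U)\ge f(U)+1-c(U)$.

Let $u\in\Z^V$ be arbitrary, and consider the first vertex in the list $S,T,U$ at which $u$ is minimal. If it is $S$, then $(Lu)(S)\ge0$. If it is $T$, then $(Lu)(T)\ge d(S,T)$. If it is $U$, then $(Lu)(U)\ge c(U)$. In each case $x+Lu$ exceeds $f$ at that vertex. So the class of $x$ misses $B$, a contradiction. We conclude that $\delta(S,T)\le1$.

The set $-B$ is also a narrow system. By (S1), its function is $S\mapsto c(S)-1-f(S)$. Since
\[
c(S\cup T)=c(S)+c(T)-d(S,T)-d(T,S),
\]
the number $\delta(T,S)$ computed for $-B$ equals $1-\delta(S,T)$. It is at most $1$, so $\delta(S,T)\ge0$. This proves (S2).

Now $B\subseteq B_f$, and the narrow set $B_f$ has at most $\tau(D)$ elements. Hence $B=B_f$.

Conversely, let $f$ be any stability condition. By Theorem \ref{thm:existence}, $B_f$ is a narrow system. Its function $f'$ satisfies $f'\le f$. Both functions satisfy (S1), so $f'=f$.
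\end{proof}

The next corollary applies, for instance, to the set of bases of any integer polymatroid.

\begin{cor}\label{cor:hereditary}
Let $B\subseteq\Div^n(D)$, and suppose that for each bond $S$ the values $x(S)$, $x\in B$, form an interval of integers. Then $B$ is a narrow system if and only if its image in every contraction of $D$ is a system of representatives.
\end{cor}

\begin{proof}
One direction is Proposition \ref{prop:contraction}. For the other, the contraction with the two vertices $S$ and $V\setminus S$ shows that the interval for $S$ has $c(S)$ elements. So $B$ is narrow.
\end{proof}

\section{Break divisors and planar hypertrees}\label{s:hypertrees}

We use the notation of Subsection \ref{ss:hypertrees}.

\begin{prop}\label{prop:walks}
Suppose that
\begin{enumerate}
\item[(a)] each walk in $\mathcal C$ enters each bond at most once, and
\item[(b)] for each triad $(S,T,U)$, at most one walk in $\mathcal C$ meets both $S$ and $T$ without containing an arc from $S$ to $T$.
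\end{enumerate}
Then $f(S)=|\Gamma(S)|-1$ is a stability condition of degree $|\mathcal C|-1$.
\end{prop}

\begin{proof}
By (a), we have $c(S)=|\Gamma(S)\cap\Gamma(V\setminus S)|$ for each bond $S$, which gives (S1). For a triad,
\[
\delta(S,T)=1-\bigl(|\Gamma(S)\cap\Gamma(T)|-d(S,T)\bigr).
\]
By (a), a walk contains at most one arc from $S$ to $T$. So the expression in parentheses counts the walks described in (b), and (S2) follows.
\end{proof}

\begin{cor}[{\cite{ABKS,KLT}}]\label{cor:common}
In the graph case and in the plane case, the hypertrees form a system of representatives. This system is narrow.
\end{cor}

\begin{proof}
In the graph case, (a) and (b) are clear. In the plane case, the arcs between a bond and its complement are dual to a cycle. So each face boundary contains either none or two of them, which gives (a).

The arcs between different parts of a triad are dual to a theta graph, that is, to three internally disjoint paths between two faces. These two faces are the only ones that meet all three parts, and they see the parts in opposite cyclic orders. By (a), a walk as in (b) visits the parts in the cyclic order $S,U,T$. All walks in $\mathcal C$ have their face on the left, so there is at most one such walk.

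By Proposition \ref{prop:walks} and Theorem \ref{thm:main}, $B_f$ is a narrow system for $f=|\Gamma|-1$. By Theorem \ref{thm:kalman}, it remains to show that each $x\in B_f$ satisfies $x(S)\le|\Gamma(S)|-1$ for all nonempty $S$. Equivalently, for each $T\subsetneq V$, the number $x(T)$ should be at least the number of walks contained in $T$. Both numbers are additive over the components of $T$, so we may assume that $T$ is nonempty and connected.

The components $U_1,\dots,U_k$ of $V\setminus T$ are bonds. We claim that the incidence graph between these sets and the walks in $\Gamma(V\setminus T)$ is a forest. In the graph case, a walk meets at most one $U_j$.

In the plane case, a cycle in this incidence graph would give a simple closed curve that runs alternately through sets $U_j$ and through faces, and avoids $T$. Consider a face that the curve crosses from $U_i$ to $U_j$. As $U_i$ and $U_j$ are not adjacent, both of the resulting parts of the face boundary contain a vertex of $T$. So $T$ has vertices on both sides of the curve, which is impossible. This proves the claim.

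It follows that $\sum_j|\Gamma(U_j)|\le k+|\Gamma(V\setminus T)|-1$, and therefore
\[
x(T)\ge|\mathcal C|-1-\sum_{j=1}^k\bigl(|\Gamma(U_j)|-1\bigr)\ge|\mathcal C|-|\Gamma(V\setminus T)|.
\]
The right hand side is the number of walks contained in $T$.
\end{proof}

\begin{remark}\label{rem:examples}
Theorem \ref{thm:main} covers more than these two cases.
\begin{enumerate}
\item In the graph case, a generic $\phi\in\mathbb R^V$ with $\phi(V)=n$ gives the stability condition $f(S)=\lfloor\phi(S)+c(S)/2\rfloor$. These are the systems of Oda and Seshadri \cite{OS}.
\item Add one directed triangle to a digraph from the graph case. Conditions (a) and (b) still hold. The new digraph does not come from a graph, and it need not be planar.
\item Let $D$ be the medial digraph of $K_4$, and let $f$ be the rank function. The edge set of $K_4$ splits into a triangle $Q$ and a star $Q'$ in four ways, and $(f(Q),f(Q'))=(2,3)$. A triad having one of these sets as a part splits the other one into $\{a\}$ and $\{b,b'\}$. In both orders, (S2) then says just that $f(\{a,b,b'\})\in\{2,3\}$. The other orders give the same conditions, because by (S1) the number $\delta$ depends only on the cyclic order of the triad. So each of the four pairs of values may be changed to $(3,2)$. This gives sixteen narrow systems on one plane digraph, no two of which are translates.
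\end{enumerate}
\end{remark}

\begin{prop}\label{prop:balanced}
Let $D$ be loopless, and suppose that its underlying simple graph $G$ is planar and $3$-connected. Then $D$ has a narrow system if and only if it has a balanced plane embedding.
\end{prop}

\begin{proof}
One direction is Corollary \ref{cor:common}. For the other, embed $G$ in the plane. The net number of arcs along the edges of $G$ is a circulation. So there is an integer function $h$ on the faces such that the net number of arcs along an oriented edge is $h(\text{left face})-h(\text{right face})$.

The dual of $G$ is $3$-connected, so any two faces $p,q$ are joined by three internally disjoint dual paths. These paths divide $V$ into a triad $(S,T,U)$ with $|d(S,T)-d(T,S)|=|h(p)-h(q)|$. By Theorem \ref{thm:main} and \eqref{eq:flux}, we may assume that $h$ takes only the values $0$ and $1$.

Draw the arcs along each edge of $G$ side by side, with alternating directions. Their net number allows us to do this so that faces with $h=1$ lie to the left of their boundary arcs and faces with $h=0$ lie to the right. Every face boundary is then directed, so the embedding is balanced.
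\end{proof}

\begin{open}\label{q:structure}
Is there a structural description of the nonplanar Eulerian digraphs that have a stability condition?
\end{open}

\section{Proof of Theorem \ref{thm:planarity}}\label{s:matroids}

By Corollary \ref{cor:common}, the medial digraph of a connected plane graph is a model of its cycle matroid. We have to prove the converse.

Let $M$ be a connected matroid on $E$ with $|E|\ge3$, and let $D$ be a model of $M$. Loops of $D$ affect neither $c$ nor $\tau$, so we delete them. By Theorem \ref{thm:main}, the restriction of $r$ to the bonds of $D$ is a stability condition. We write $S+e$ for $S\cup\{e\}$.

\begin{lemma}\label{lem:model}
The model $D$ has the following properties.
\begin{enumerate}
\item We have $\lambda(S)=c(S)-1$ for every bond $S$, and $\lambda(S)\le c(S)-2$ for every other nonempty proper subset of $E$.
\item There is no cut vertex, and every vertex has outdegree two.
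\item Let $S,X,Y$ be disjoint sets such that $X$ and $Y$ are not adjacent. If $S$, $S\cup X$, $S\cup Y$ and $S\cup X\cup Y$ are bonds, then
\[
r(S)+r(S\cup X\cup Y)=r(S\cup X)+r(S\cup Y).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion of (1) is (S1). The second follows from it by Lemma \ref{lem:bonds}.

For (2), let $e\in E$, and let $K_1,\dots,K_k$ be the components of $E\setminus\{e\}$. They are bonds, so $c(K_i)=\lambda(K_i)+1\ge2$. Contract each of them to a vertex. The resulting digraph has $\prod_ic(K_i)$ classes of each degree. By Proposition \ref{prop:contraction}, as $x$ runs through the bases, the vectors $(x(K_i))_i$ fill a product of intervals with $c(K_i)$ elements each. Hence $x(e)$ takes at least $k+1$ values, and so $k=1$. Now $\{e\}$ is a bond, and $c(\{e\})=\lambda(\{e\})+1=2$.

For (3), note that the stated identity holds for $c$, because $X$ and $Y$ are not adjacent. By (1), it holds for $\lambda$. Up to a constant, $\lambda$ is the sum of the two submodular functions $A\mapsto r(A)$ and $A\mapsto r(E\setminus A)$. So the identity holds for each of them.
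\end{proof}

\begin{prop}\label{prop:minors}
For every $e\in E$, both $M\backslash e$ and $M/e$ have models.
\end{prop}

We prepare for the proof by examining $D$ around $e$. Let $H$ be the undirected graph obtained by splitting $e$ into four leaves, called \emph{terminals}. The terminals $p_1,p_2$ are the ends of the two arcs entering $e$, and $q_1,q_2$ are the ends of the two arcs leaving $e$. A subset of $E\setminus\{e\}$ \emph{owns} a terminal if it contains the neighbor of that terminal.

The set $E\setminus\{e\}$ is connected. So any family of disjoint nonempty connected subsets of it can be enlarged to a partition into connected sets. For a partition into two such sets $S,R$, the triple $(S,\{e\},R)$ is a triad. By \eqref{eq:flux}, $S$ cannot own exactly $p_1$ and $p_2$. Therefore
\begin{equation}\label{eq:nocross}
H\text{ has no two disjoint paths joining $p_1$ to $p_2$ and $q_1$ to $q_2$.}
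\end{equation}

Call a partition $(S,R)$ of $E\setminus\{e\}$ into connected sets a \emph{halving} if each part owns two terminals. A halving induces one of the two \emph{pairings} $\{p_1q_1,p_2q_2\}$ and $\{p_1q_2,p_2q_1\}$.

Put $\mu(S)=r(S+e)-r(S)\in\{0,1\}$. For a halving, $S$ and $S+e$ are bonds with $c(S)=c(S+e)$. Hence $\lambda(S)=\lambda(S+e)$, which says that $\mu(S)=\mu(R)$. We call this common value the \emph{type} of the halving.

\begin{claim}\label{cl:same}
Halvings that induce the same pairing have the same type.
\end{claim}

\begin{proof}
Let $(S,R)$ and $(S',R')$ be two such halvings. We may assume that $S$ and $S'$ both own $p_1$ and $q_1$.

If $S\subseteq S'$, then $S'\setminus S$ is not adjacent to $e$. Lemma \ref{lem:model}(3), with $X=S'\setminus S$ and $Y=\{e\}$, gives $\mu(S)=\mu(S')$.

Suppose next that the interior of some $p_1$--$q_1$ path lies in $S\cap S'$. Let $C$ be the component of $S\cap S'$ that contains it. The set $R\cup R'$ is connected, and every component of $S\cap S'$ is adjacent to it. So $C$ is one part of a halving, and $\mu(S)=\mu(C)=\mu(S')$. The same argument applies to a $p_2$--$q_2$ path whose interior lies in $R\cap R'$. We refer to these two facts as the \emph{common path rule}.

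In general, choose $p_1$--$q_1$ paths $P,P'$ through $S,S'$, and $p_2$--$q_2$ paths $Q,Q'$ through $R,R'$, respectively. It is enough to find a $p_1$--$q_1$ path $P_0$ disjoint from both $Q$ and $Q'$. Indeed, we can then enlarge $(P_0,Q)$ and $(P_0,Q')$ to halvings and apply the common path rule three times, using $Q$, $P_0$ and $Q'$.

By \eqref{eq:nocross}, Theorem \ref{thm:twopaths} applies to $H$. Replacing each passage through a set $Z_i$ by an edge turns our four paths into paths $\bar P,\bar P',\bar Q,\bar Q'$ of $H'$. Here $\bar P$ is disjoint from $\bar Q$, and $\bar P'$ is disjoint from $\bar Q'$.

Let $\alpha$ be the boundary arc of the disk from $p_1$ to $q_1$ that avoids the other terminals. The closed region bounded by $\alpha$ and $\bar P$ misses $\bar Q$, and the one bounded by $\alpha$ and $\bar P'$ misses $\bar Q'$. The closure of the region of the drawing of $\bar P\cup\bar P'$ next to $\alpha$ lies in both of them. So its boundary contains a $p_1$--$q_1$ path $\bar P_0$ of $H'$ that is disjoint from $\bar Q\cup\bar Q'$.

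Replace each edge of $\bar P_0$ that is not in $H$ by a path through the corresponding $Z_i$. Neither $Q$ nor $Q'$ meets such a $Z_i$, since it would use two vertices of $N(Z_i)$ besides the two on $\bar P_0$. The resulting walk contains the required path $P_0$.
\end{proof}

\begin{claim}\label{cl:different}
Halvings that induce different pairings have different types.
\end{claim}

\begin{proof}
Suppose that both pairings are induced by halvings. From the first we get disjoint paths $P$ from $p_1$ to $q_1$ and $Q$ from $p_2$ to $q_2$. From the second we get two disjoint paths from $P$ to $Q$ with no inner vertex on $P\cup Q$.

Cut each of $P$ and $Q$ at an edge between the ends of these two paths. The two paths match the halves of $P$ with the halves of $Q$. By \eqref{eq:nocross}, the half containing $p_1$ is matched with the half containing $q_2$. Enlarging the halves gives a partition of $E\setminus\{e\}$ into connected sets $A_1,A_2,A_3,A_4$. They own $p_1,q_1,p_2,q_2$, respectively, and cyclically consecutive sets are adjacent.

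By \eqref{eq:nocross}, one of the pairs $A_1,A_3$ and $A_2,A_4$ is not adjacent. The two cases are treated in the same way, so assume that it is $A_1,A_3$. Apply Lemma \ref{lem:model}(3) with $X=A_1$ and $Y=A_3$, once for $S=A_2$ and once for $S=A_2+e$. All eight sets involved are bonds. Subtracting the two identities yields
\[
\mu(A_2)+\mu(A_1\cup A_2\cup A_3)=\mu(A_1\cup A_2)+\mu(A_2\cup A_3).
\]

For a triad $(S,\{e\},R)$, condition (S2) says that both $\mu(S)-1+d(S,\{e\})$ and $\mu(S)-1+d(\{e\},S)$ lie in $\{0,1\}$. Thus $\mu(S)=1$ if $S$ owns one terminal, and $\mu(S)=0$ if it owns three. We obtain
\[
\mu(A_1\cup A_2)+\mu(A_2\cup A_3)=1.
\]
The two summands are types of halvings with different pairings. Claim \ref{cl:same} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:minors}]
By the two claims, we can name the pairings $\pi_0$ and $\pi_1$ so that every halving that induces $\pi_i$ has type $i$. Let $D_i$ be the digraph on $E\setminus\{e\}$ obtained by splitting off $e$ according to $\pi_i$. That is, each pair of arcs $a\to e\to b$ matched by $\pi_i$ is replaced by one arc $a\to b$. Let $c_i$ be the cut function of $D_i$.

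Put $M_0=M/e$ and $M_1=M\backslash e$, with connectivity functions $\lambda_0$ and $\lambda_1$. We show that $D_i$ is a model of $M_i$.

Let $(S,R)$ be any partition of $E\setminus\{e\}$ into nonempty sets. Since $e$ is neither a loop nor a coloop of $M$,
\begin{equation}\label{eq:lambdas}
\begin{aligned}
\lambda_0(S)&=\lambda(S)-1+\mu(S)=\lambda(S+e)-1+\mu(R),\\
\lambda_1(S)&=\lambda(S)-\mu(R)=\lambda(S+e)-\mu(S).
\end{aligned}
\end{equation}
In particular, $\lambda_i(S)\le\min\{\lambda(S),\lambda(S+e)\}$.

Suppose first that the terminals owned by $S$ are not exactly one pair of $\pi_i$. Then $c_i(S)=\min\{c(S),c(S+e)\}$, so $\lambda_i(S)<c_i(S)$.

Suppose now that they are exactly one pair of $\pi_i$. Then $c(S)=c(S+e)=c_i(S)+1$. If $S$ or $S+e$ is not a bond of $D$, then $\lambda_i(S)\le c(S)-2$ by Lemma \ref{lem:model}(1). If both are bonds, then $(S,R)$ is a halving of type $i$, and \eqref{eq:lambdas} gives $\lambda_i(S)=\lambda(S)-1=c(S)-2$. In either case $\lambda_i(S)<c_i(S)$.

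It follows that $D_i$ is connected and that the bases of $M_i$ form a narrow set for it. Hence $b(M_i)\le\tau(D_i)$. Every Eulerian tour of $D$ passes through $e$ according to exactly one of the two pairings. So Fact \ref{fact:count} gives
\[
\tau(D_0)+\tau(D_1)=\tau(D)=b(M)=b(M_0)+b(M_1).
\]
Therefore $b(M_i)=\tau(D_i)$ for $i=0,1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:planarity}]
Suppose that a connected matroid has a model but is not the cycle matroid of a planar graph. By Theorems \ref{thm:tutte} and \ref{thm:chain} and Proposition \ref{prop:minors}, one of Tutte's excluded minors has a model. Dual matroids have the same models, since they have the same $\lambda$ and the same number of bases. So we may assume that $M$ is one of $U_{2,4}$, $F_7$, $M(K_5)$ and $M(K_{3,3})$. Let $D$ be a loopless model of $M$, and let $X$ be its underlying undirected multigraph. By Lemma \ref{lem:model}, $X$ is $4$-regular.

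Each of the four matroids has at most ten elements and satisfies $\lambda(S)\ge2$ whenever $|S|,|E\setminus S|\ge2$. Thus $c(S)\ge3$ for all such $S$. Since $c(S)$ equals $2|S|$ minus the number of arcs inside $S$, the graph $X$ is simple. This rules out $U_{2,4}$.

If $S$ spans a triangle of $X$, then $c(S)=3$, so $\lambda(S)\le2$. Hence $S$ is a circuit or a cocircuit. The three-element circuits and cocircuits of the remaining matroids are the lines of $F_7$, the triangles of $K_5$ and the vertex stars of $K_{3,3}$. In each case, two of them share at most one element. So no two triangles of $X$ share an edge.

We show next that $X$ is $4$-connected. Suppose that deleting a set $N$ of at most three vertices leaves two nonempty, nonadjacent sets $A$ and $A'$. If $|A|\le3$, then any $a\in A$ has a neighbor $a'\in A$. Each of $a,a'$ has three further neighbors among the at most four other vertices of $A\cup N$. This gives two triangles on the edge $aa'$, which is impossible. So $|A|,|A'|\ge4$, and hence $|N|\le2$. At most eight edges meet $N$, so at most four edges leave one of $A$ and $A'$. That set has $c\le2$, a contradiction.

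Fix $e\in E$. By \eqref{eq:nocross}, Theorem \ref{thm:twopaths} applies to $X-e$ and the four neighbors of $e$. A set $Z_i$ would be separated from $e$ by at most three vertices, so there is none. Thus $X-e$ can be drawn in a disk with the neighbors of $e$ on the boundary, and $X$ is planar.

By Euler's formula, $X$ has $|E|+2$ faces, and their total length is $4|E|$. So at least eight faces are triangles. No two of them share an edge, so $X$ has at least $24$ edges. But $X$ has only $2|E|\le20$ edges. This contradiction finishes the proof.
\end{proof}

\end{document}
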